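# Coupling-Independent Bounds on MeV-scale Thermal Dark Sectors from Entropy Flow and the CMB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmological limits on light particles in equilibrium with neutrinos weaken considerably when the particles also couple to electrons or photons. So far this loss has been quantified by scanning particular models. We derive a lower bound on $N_{\rm eff}$ that holds for any strength and temperature dependence of these couplings, and turn it into a closed-form mass limit. With Planck, ACT and SPT data and the measured helium abundance, any state in equilibrium with neutrinos must have $m_\chi>4.5$ MeV at $2\sigma$, rising to $6.0$ MeV for a Dirac fermion. Including DESI data gives $3.4$ and $4.7$ MeV. The same limits hold for s-wave thermal dark matter with any Standard Model final state. They also extend to sectors that equilibrate after neutrino decoupling, provided at least two dark degrees of freedom are then relativistic. We assume thermal neutrino spectra, and we do not constrain p-wave relics that annihilate mainly into electrons.

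## I. Introduction

A particle with a mass of a few MeV releases its entropy at about the time neutrinos decouple. It therefore changes the neutrino-to-photon temperature ratio, which is probed by Big Bang Nucleosynthesis (BBN) and the Cosmic Microwave Background (CMB) [1–5].

Sabti, Alvey, Escudero, Fairbairn and Blas [6] obtained $m_\chi>3.7$ MeV from BBN and Planck for a species coupled only to neutrinos or only to electrons. For an unspecified final state they found $0.4$ MeV from BBN and $0.8$ MeV after adding Planck. Even a small electromagnetic branching fraction matters. At $10^{-3}$, their Planck limit on a Dirac fermion falls from $11.3$ to $4.0$ MeV. Chu and Pradler [7] added elastic scattering and chemical potentials, and found limits as low as $3.8$ MeV for a complex scalar annihilating mainly into neutrinos. The newest CMB data have been applied to purely electrophilic [8] and purely neutrinophilic [9] particles.

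Each of these studies specifies the interaction rates. They leave open whether a resonance, a light mediator or enhanced scattering could weaken the limits further. The limits are also known not to apply if equilibrium is reached after neutrino decoupling [10, 11].

Here we address both questions by:

- Finding the smallest $N_{\rm eff}$ that a particle in equilibrium with neutrinos can produce, over all rates of heat exchange with the electromagnetic plasma.
- Extending this floor to finite branching fractions and departures from chemical equilibrium.
- Removing the requirement of equilibrium before neutrino decoupling.
- Reducing the mass limit to a formula and evaluating it with current data.

No numerical simulation is involved. Every limit follows from tabulated Bessel functions.

Section II derives the bounds. Section III describes the data, and Section IV presents the mass limits. Section V discusses their scope and earlier work, and Section VI concludes. The Appendices contain the entropy inequalities and the arithmetic.

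## II. Cosmology with Unspecified Couplings

### A. Entropy Evolution

We consider the plasma of photons and $e^\pm$ (label $\gamma$), the neutrinos ($\nu$), and a dark sector ($d$). The dark sector contains a particle $\chi$ with mass $m_\chi$ and $g$ internal degrees of freedom, and possibly other states. Let $S_i=a^3s_i$ be the comoving entropies. We make three assumptions.

- **A1.** The plasma and the neutrinos are thermal, with vanishing chemical potentials. Their temperatures $T_\gamma$ and $T_\nu$ are continuous and initially equal. This is the description used in [5, 6, 8].
- **A2.** The total entropy $S_\gamma+S_\nu+S_d$ does not decrease.
- **A3.** $S_d$ is negligible at a time $t_f$ between $e^\pm$ annihilation and recombination.

A frozen-out relic with the observed dark matter density retains $S_d/S_\nu\lesssim2\times10^{-5}\,({\rm MeV}/m_\chi)$. This affects none of our limits for $m_\chi\gtrsim10$ keV.

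If $Q_j$ is the heat received by bath $j$ per unit volume and time, then $T_j\dot S_j=a^3Q_j$. At $t_f$ we have $S_\nu/S_\gamma=\frac{21}{8}(T_\nu/T_\gamma)^3$, so

$$
N_{\rm eff}=3\left(\frac{11}{4}\right)^{4/3}\left(\frac{T_\nu}{T_\gamma}\right)^4=3\left(\frac{22}{21}\,\frac{S_\nu}{S_\gamma}\right)^{4/3}. \tag{1}
$$

In place of a model for the rates, we impose two conditions, with a constant $B\le1$.

- **C1.** Whenever $T_\gamma>T_\nu$, one has $B\,\dot S_\gamma\le(1-B)\,\dot S_\nu$.
- **C2.** Whenever $T_\gamma=T_\nu=T$, one has $s_d\ge s_\chi(T)$, the equilibrium entropy density of $\chi$.

They hold in the following two situations.

**Equilibrium with neutrinos.** Suppose the dark states are in equilibrium at $T_\nu$ for as long as they carry appreciable entropy. Then C2 is immediate. Neutrinos and dark states form one bath, so A2 gives

$$
Q_\gamma\left(\frac1{T_\gamma}-\frac1{T_\nu}\right)\ge0 .
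$$

The plasma cannot gain heat while it is hotter. This is C1 with $B=1$, whatever process connects the baths. It covers every model of [6] that annihilates mainly into neutrinos.

**Finite branching fractions.** Now let $\chi$ have a distribution $f$ that need not be thermal. By detailed balance, a pair with energies $E_1,E_2$ annihilates into bath $j$ at a net rate $w_jJ_j$, where

$$
J_j=f_1f_2-(1\pm f_1)(1\pm f_2)\,e^{-(E_1+E_2)/T_j}. \tag{2}
$$

The weights $w_j\ge0$ include the final-state statistical factors. Assume that $w_\nu/(w_\nu+w_\gamma)\ge B$. Assume also that $f$ is not below equilibrium at the colder temperature, as for a relic whose annihilation lags behind the cooling.

For $T_\gamma>T_\nu$ we then have $J_\nu\ge0$ and $J_\gamma\le J_\nu$. Hence

$$
B\,\frac{w_\gamma J_\gamma}{T_\gamma}\le B\,\frac{w_\gamma J_\nu}{T_\nu}\le(1-B)\,\frac{w_\nu J_\nu}{T_\nu}. \tag{3}
$$

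Multiplying by $E_1+E_2$ and integrating gives C1. Decays work in the same way.

Since C1 is linear, we may add any process with $Q_\gamma\le0\le Q_\nu$. This includes the weak interactions, and elastic scattering on dark particles whose kinetic temperature lies between $T_\nu$ and $T_\gamma$. Finally, C2 holds because the entropy of a mode increases with its occupation (for fermions, as long as $f\le1/2$).

### B. A Floor on $N_{\rm eff}$

**Result 1.** *Assume A1–A3, C1 and C2. Given $N_*>3$, define*

$$
\lambda=\left(\frac{N_*}{3}\right)^{3/4},\qquad r=\frac{21}{22}\,\lambda,\qquad \beta=B-r(1-B). \tag{4}
$$

*Suppose that $\beta\ge0$ and that the equilibrium entropy densities at a common temperature satisfy*

$$
s_\nu(T)+\beta\,s_\chi(T)\ge r\,s_\gamma(T)\qquad\text{for all }T. \tag{5}
$$

*Then $N_{\rm eff}\ge N_*$.*

**Proof.** By Eq. (1), we must show that $S_\nu\ge rS_\gamma$ at $t_f$. The limit $T\to0$ of Eq. (5) gives $r\le21/8$. This settles the case in which $T_\nu\ge T_\gamma$ at $t_f$.

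Otherwise, let $t_0$ be the last time before $t_f$ at which the two temperatures are equal. It exists by A1, and $T_\gamma>T_\nu$ on $(t_0,t_f]$. Define

$$
\Lambda=S_\nu-rS_\gamma+\beta S_d .
$$

The definition of $\beta$ gives the identity

$$
\dot\Lambda=\beta\,(\dot S_\nu+\dot S_\gamma+\dot S_d)+(1+r)\left[(1-B)\dot S_\nu-B\dot S_\gamma\right]. \tag{6}
$$

After $t_0$, the first term is non-negative by A2 and the second by C1. Moreover, $\Lambda(t_0)\ge0$ by C2 and Eq. (5). Therefore $\Lambda(t_f)\ge0$, and A3 completes the proof. ∎

To interpret this, write

$$
\sigma(T)=\frac{s_\chi(T)}{s_\nu(T)},\qquad s_\gamma(T)=\frac{11\pi^2}{45}\,T^3\,[1-\Delta(T)]. \tag{7}
$$

Here $\Delta$ measures how far $e^\pm$ annihilation has progressed. Equation (5) becomes

$$
\beta\,\sigma(T)+\lambda\,\Delta(T)\ge\lambda-1. \tag{8}
$$

For $B=1$, Result 1 thus reads

$$
N_{\rm eff}\ \ge\ N_{\rm floor}(m_\chi)\equiv\inf_T\ 3\left[\frac{1+\sigma(T)}{1-\Delta(T)}\right]^{4/3}. \tag{9}
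$$

The function being minimized is the familiar result for instantaneous decoupling at temperature $T$ (see [3]). Thus no history, even one with repeated recoupling, gives a smaller $N_{\rm eff}$ than the best instantaneous decoupling. That history obeys our assumptions, so Eq. (9) is optimal under them.

### C. Late Equilibration

Condition C2 fails if the dark sector is still empty at $t_0$. Filling it, however, produces entropy, which gives a second floor.

**Result 2.** *Assume A1–A3 and C1 with $B=1$. Let the dark sector be in equilibrium with the neutrinos from some time $t_1$ onwards, and let $T_1=T_\nu(t_1)$. Before $t_1$ it may be any gas with $\rho_d\ge3p_d\ge0$. Then*

$$
N_{\rm eff}\ge\min\left\{N_{\rm floor}(m_\chi),\ 3(1+P)^{1/3}\right\},\qquad P=\frac{p_d(T_1)}{p_\nu(T_1)}. \tag{10}
$$

**Proof.** If $T_\nu\ge T_\gamma$ at $t_f$, or if $t_0\ge t_1$, the previous proof applies. Suppose then that $t_0<t_1$. After $t_0$ we have $Q_\gamma\le0$, so

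$$
\frac{d}{dt}\left[a^4(\rho_\nu+\rho_d)\right]=a^4\left[H(\rho_d-3p_d)-Q_\gamma\right]\ge0 .
$$

Write $p_\nu=bT_\nu^4$, and let $T_r=T_\nu(t_0)\,a(t_0)/a(t_1)$. At $t_1$ it follows that $\rho_\nu+\rho_d\ge3bT_r^4$. Using $s=(\rho+p)/T$ and the inequality of arithmetic and geometric means,

$$
s_\nu+s_d\ \ge\ \frac{3bT_r^4}{T_1}+b(1+P)T_1^3\ \ge\ 4b\,(1+P)^{1/4}\,T_r^3. \tag{11}
$$

Thus $S_\nu+S_d$ at $t_1$ is at least $(1+P)^{1/4}S_\nu(t_0)$.

After $t_0$, $S_\gamma$ cannot increase, so by A2 the sum $S_\nu+S_d$ cannot decrease. At $t_0$ we have $S_\nu/S_\gamma\ge21/22$, because $\Delta\ge0$. Equation (1) now gives $N_{\rm eff}\ge3(1+P)^{1/3}$. ∎

### D. Cosmological Implications

The two terms in Eq. (8) correspond to two ways of heating the neutrinos. If contact with the plasma ends early, they keep the entropy of $\chi$. If it ends late, they share the entropy of $e^\pm$. Both can be avoided only if $\chi$ disappears well before $e^\pm$ annihilation, which requires it to be heavy.

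To make this quantitative, define

$$
W(x)=x^3K_3(x)+\tfrac12x^4K_2(x),\qquad X(x)=\sqrt{x^2+2x\,\frac{K_3(x)}{K_2(x)}}, \tag{12}
$$

where $K_n$ are modified Bessel functions. Set $\hat g=g$ for bosons and $\hat g=15g/16$ for fermions.

**Result 3.** *Assume A1–A3, C1 and C2, with $\beta>0$. Suppose that $z_b>0$ and $x_*>0$ solve*

$$
\frac{15}{22\pi^2}z_b^2-\frac{45}{88\pi^4}z_b^4=1-\frac1\lambda,\qquad \frac{15}{7\pi^4}\,\beta\hat g\,W(x_*)=\lambda-1, \tag{13}
$$

*taking the smaller root for $z_b$. Let $T_b=m_e/z_b$. Then $N_{\rm eff}<N_*$ requires*

$$
\boxed{\,m_\chi>X(x_*)\,T_b\,}. \tag{14}
$$

**Proof.** Appendix A establishes that

$$
\beta\sigma(T)\ge(\lambda-1)\left[1-\frac{m_\chi^2}{X(x_*)^2\,T^2}\right],\qquad
\lambda\Delta(T)\ge(\lambda-1)\min\left\{1,\frac{T_b^2}{T^2}\right\}. \tag{15}
$$

Suppose $m_\chi\le X(x_*)T_b$. For $T\ge T_b$, the two inequalities add up to Eq. (8). For $T<T_b$, the second suffices because $\beta\sigma\ge0$. Result 1 then gives $N_{\rm eff}\ge N_*$. ∎

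We have used the ideal-gas entropy of the plasma. Finite-temperature QED corrections lower it [12], which increases $\Delta$ and would raise the floor by about $0.01$. Omitting them is conservative.

## III. Cosmological Data and Analysis

### A. The CMB and Primordial Helium

The CMB damping tail depends on both $N_{\rm eff}$ and the helium fraction $Y_{\rm P}$. The predicted $Y_{\rm P}$ depends on the couplings that we wish to leave free. We therefore use the Large Binocular Telescope (LBT) measurement, $Y_{\rm P}=0.2458\pm0.0013$ [13]. For the same reason we cannot use the tighter value $N_{\rm eff}=2.990\pm0.070$ [14], whose precision relies on the standard BBN relation between the two quantities.

**CMB+BAO+LBT.** Loverde, Saravanan and Weiner [15] combine Planck, ACT, SPT, DESI and LBT without assuming that relation. They obtain

$$
N_{\rm eff}=3.02\pm0.11. \tag{16}
$$

**CMB+LBT.** The baryon acoustic oscillation (BAO) data from DESI are in some tension with the CMB [14, 15], so our baseline omits them. Planck, ACT and SPT give $N_{\rm eff}=2.81\pm0.12$ [16], assuming the standard relation

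$$
Y_{\rm P}\simeq0.2470+0.0138\,(N_{\rm eff}-3.044).
$$

We remove this assumption in a Gaussian approximation, in which the CMB measures $N_{\rm eff}+\kappa Y_{\rm P}$. The Planck covariance quoted in [6] gives $\kappa=0.69\times0.31/0.018\simeq12$. Substituting the LBT value shifts the mean by $\kappa(0.2438-0.2458)$. It multiplies the error by $1+0.0138\kappa$ and adds $0.0013\kappa$ in quadrature. The result is

$$
N_{\rm eff}=2.79\pm0.14. \tag{17}
$$

### B. Statistical Assessment

We exclude a model when its $\chi^2$ exceeds that of the Standard Model by 4. This is conservative compared with measuring $\Delta\chi^2$ from the best fit. For a measurement $\bar N\pm\sigma_N$, it excludes $N_{\rm eff}\ge N_*$, where

$$
N_*=\bar N+\sqrt{(3.044-\bar N)^2+4\sigma_N^2}. \tag{18}
$$

This gives $N_*=3.17$ for CMB+LBT and $N_*=3.24$ for CMB+BAO+LBT. The first value is unchanged if $\kappa=15$. The slightly higher CMB-only central values reported in [14] give thresholds between these two.

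For comparison with earlier work we also use the Planck 2018 likelihood of [6]. At $Y_{\rm P}=0.247$ it gives $2.88\pm0.22$ and $N_*=3.36$.

## IV. Current Cosmological Constraints

| Particle | CMB+LBT | CMB+BAO+LBT | Ref. [6], BBN+Planck | Ref. [6], Planck | Ref. [7] |
|---|---|---|---|---|---|
| Real scalar | **4.5** | 3.4 | 2.2 | 2.8 | – |
| Complex scalar | **5.3** | 4.1 | 2.7 | 3.4 | 3.8 |
| Vector | **5.7** | 4.5 | 2.9 | 3.7 | – |
| Majorana | **5.2** | 4.1 | 2.7 | 3.4 | – |
| Dirac | **6.0** | 4.7 | 3.1 | 4.0 | 4.1 |

**Table I.** Lower limits on $m_\chi$ in MeV at $2\sigma$. The first two numerical columns follow from Eq. (14) with $B=1$, rounded down, and hold for all couplings to the plasma. The others give the weakest published limit among the neutrino-dominated models in each study.

**States in equilibrium with neutrinos.** The weakest case is a real scalar, for which $m_\chi>4.5$ MeV, or $3.4$ MeV with BAO. Neither a cross section nor a lifetime enters. The particle may be unstable and need not be the dark matter. Using the value in [16] without our helium correction would give $5.1$ MeV.

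**Finite branching fractions.** A branching fraction $B<1$ replaces $g$ by $\beta g\simeq(2B-1)g$, and the limit depends only weakly on $g$. For a real scalar, CMB+LBT gives $4.3$ MeV at $B=0.9$ and $3.6$ MeV at $B=0.75$, for any partial wave.

**s-wave dark matter.** Consider a symmetric thermal relic that makes up the dark matter and annihilates into Standard Model particles with velocity-independent cross sections. At these masses the final states are neutrinos, $e^+e^-$ and photons. As noted in [7], Planck limits on energy injection restrict its electromagnetic branching fraction to about $10^{-4}$. Even $B=0.999$ leaves every entry of our two columns unchanged. Table I therefore applies to s-wave relics with any Standard Model final state.

**Late equilibration.** For either statistics, a degree of freedom with mass at most $T_1$ contributes to $P$ at least

$$
\frac{60}{7\pi^4}\left[K_2(1)-\tfrac14K_2(2)\right]>0.137, \tag{19}
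$$

as shown in Appendix A. Two such degrees of freedom give $3(1+P)^{1/3}>3.25$, which exceeds both thresholds. By Result 2, Table I then applies no matter when equilibrium is reached.

This covers a fermion, a complex scalar, a vector, or a real scalar accompanied by a light mediator. For a lone real scalar, $3(1+P)^{1/3}$ is at most $3.18$. That is too close to the threshold for us to claim an exclusion.

## V. Discussion

### A. Particle Physics Scenarios

The limits are most useful when a small coupling to electrons is generated by loops or mixing and its size is unknown. An example is an $L_\mu-L_\tau$ gauge boson with free kinetic mixing [17]. As long as it remains at the neutrino temperature, CMB+LBT requires a mass above $5.7$ MeV.

The method gives no limit for $B\lesssim1/2$. This reflects a physical cancellation. Chu and Pradler [7] exhibit p-wave relics as light as 1 MeV that annihilate almost entirely into electrons and reproduce the standard $N_{\rm eff}$. No argument based on $N_{\rm eff}$ alone can exclude them. For such models we do not improve on the BBN limits of [6, 7].

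### B. Modified Cosmological Histories

Additional massive states in equilibrium with neutrinos only increase $s_d$, so Table I applies to each state separately. Decoupled dark radiation adds to $N_{\rm eff}$. Its effect on the expansion rate is irrelevant, since the proofs never use the Friedmann equation.

Two kinds of history fall outside our assumptions. A separate source of photon heating violates C1. Dark states that share the neutrino entropy and remain relativistic at recombination violate A3. The CMB measurements we use also presume that neutrinos free-stream near recombination.

The main theoretical limitation is A1. Spectral distortions that develop after heat exchange has ended are harmless, because a thermal spectrum minimizes the energy at fixed entropy. Distortions or chemical potentials present during the exchange could violate C1 or C2, and we have not proved a bound for that case. The results of [7], which include chemical potentials, are consistent with our floor (Appendix C).

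### C. Comparison with Previous Literature

Entropy conservation has long been used with instantaneous decoupling [1, 3, 4], including for particles coupled to both baths [18]. The delay of neutrino decoupling by such particles was studied in [2, 5]. The factor $(1+P)^{1/3}$ is known for relativistic states that equilibrate with already decoupled neutrinos [10, 11].

To our knowledge, Results 1–3 are new. They turn these formulae for special histories into inequalities for every rate of heat exchange.

The larger numbers in Table I come from the newer data, while their validity for all couplings comes from Section II. On Planck 2018 data, our limits lie 8–12% below the weakest ones in the scan of [6]. Thus ordinary thermal relics come close to the floor, and little is lost by leaving the couplings unspecified.

## VI. Conclusions

We have bounded the effect of light thermal particles on $N_{\rm eff}$ using the direction of heat flow, without specifying its rate. For thermal neutrino spectra, we find:

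- A state in equilibrium with neutrinos obeys Eq. (9) whatever its couplings to electrons and photons. Current data then require $m_\chi>4.5$–$6.0$ MeV depending on the particle, or $3.4$–$4.7$ MeV with BAO.
- These limits hold for s-wave thermal dark matter with any Standard Model final state. The general limits of [6] were $0.4$–$0.8$ MeV, and its Planck limit for neutrino-dominated annihilation was $2.8$ MeV.
- Late equilibration does not evade them if at least two dark degrees of freedom are relativistic when it occurs.
- Light p-wave relics annihilating mainly into electrons are not constrained by this argument.

## Appendices

### A. Entropy Inequalities

Let $x=m/T$ and $\psi(x)=x^3K_3(x)$. An ideal gas has

$$
s=\frac{gT^3}{2\pi^2}\sum_{n\ge1}(\pm1)^{n+1}\frac{\psi(nx)}{n^4}, \tag{A1}
$$

with the upper sign for bosons. From $(x^nK_n)'=-x^nK_{n-1}$,

$$
\frac{d\psi}{d(x^2)}=-\tfrac12x^2K_2<0,\qquad \frac{d^2\psi}{d(x^2)^2}=\tfrac14xK_1>0. \tag{A2}
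$$

**The dark particle.** For bosons, the sum in Eq. (A1) exceeds $\psi(x)$. For fermions it alternates with decreasing terms, so it exceeds $\psi(x)-\psi(2x)/16\ge\frac{15}{16}\psi(x)$. Dividing by $s_\nu=7\pi^2T^3/30$ gives

$$
\sigma\ge\frac{15}{7\pi^4}\,\hat g\,\psi(x).
$$

By Eq. (A2), $\psi$ is convex in $x^2$ and lies above its tangent at $x_*^2$:

$$
\psi(x)\ge\psi(x_*)-\tfrac12x_*^2K_2(x_*)\,(x^2-x_*^2)=W(x_*)\left[1-\frac{x^2}{X(x_*)^2}\right].
$$

Together with Eq. (13), this proves the first inequality in Eq. (15).

**The electrons.** Put $z=m_e/T$ and $u=z^2$. Since $\psi(0)=8$,

$$
\Delta=\frac{90}{11\pi^4}\sum_{n\ge1}(-1)^{n+1}\frac{8-\psi(nz)}{n^4},\qquad
\frac{d\Delta}{du}=\frac{45}{11\pi^4}\sum_{n\ge1}(-1)^{n+1}\frac{(nz)^2K_2(nz)}{n^2}.
$$

The second series alternates with decreasing terms. So $d\Delta/du$ is positive, and it equals $15/(22\pi^2)$ at $u=0$.

Next use $zK_1(nz)=\int_0^\infty e^{-nE}dp$, with $E=\sqrt{p^2+z^2}$. For $z>0$ this gives

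$$
\frac{d^2\Delta}{du^2}=-\frac{45}{22\pi^4}\sum_{n\ge1}(-1)^{n+1}nzK_1(nz)=-\frac{45}{22\pi^4}\int_0^\infty\frac{e^E\,dp}{(e^E+1)^2}.
$$

The integral is positive and at most its value at $z=0$, which is $1/2$. Hence $\Delta$ is increasing and concave in $u$, and

$$
\Delta\ge\frac{15}{22\pi^2}u-\frac{45}{88\pi^4}u^2. \tag{A3}
$$

By Eq. (13), $\Delta\ge1-1/\lambda$ at $u=z_b^2$, and therefore at all larger $u$. For smaller $u$, concavity and $\Delta(0)=0$ give $\Delta\ge(1-1/\lambda)\,u/z_b^2$. This proves the second inequality in Eq. (15).

**The pressure.** With $p_\nu=7\pi^2T^4/120$, one degree of freedom has

$$
\frac{p}{p_\nu}=\frac{60}{7\pi^4}\sum_{n\ge1}(\pm1)^{n+1}\frac{x^2K_2(nx)}{n^2}.
$$

The pressure at fixed temperature decreases with mass, so for $x\le1$ it is smallest at $x=1$. The first two fermionic terms bound it from below for either statistics. Inserting $K_2(1)=1.6248$ and $K_2(2)=0.2538$ gives Eq. (19).

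### B. Evaluation of the Limits

The constants in Eq. (13) are

$$
\frac{15}{22\pi^2}=0.069083,\qquad \frac{45}{88\pi^4}=0.005250,\qquad \frac{15}{7\pi^4}=0.021999 .
$$

| $x$ | $10^3K_2$ | $10^3K_3$ | $W$ | $X$ |
|---|---|---|---|---|
| 4.0 | 17.401 | 29.885 | 4.140 | 5.453 |
| 4.5 | 9.546 | 15.563 | 3.375 | 5.910 |
| 5.0 | 5.309 | 8.292 | 2.696 | 6.373 |
| 5.5 | 2.984 | 4.496 | 2.113 | 6.843 |
| 6.0 | 1.692 | 2.472 | 1.630 | 7.317 |
| 6.5 | 0.9659 | 1.3743 | 1.240 | 7.794 |
| 7.0 | 0.5546 | 0.7711 | 0.9302 | 8.274 |
| 7.5 | 0.3199 | 0.4359 | 0.6900 | 8.757 |
| 8.0 | 0.1853 | 0.2480 | 0.5065 | 9.242 |

**Table II.** The functions in Eq. (12).

We interpolate $X$ linearly in $\ln W$, which is accurate to about $0.01$.

| $N_*$ | $\lambda-1$ | $T_b$ (MeV) | $\hat gW$ | $\hat g=1$ | $2$ | $3$ | $15/8$ | $15/4$ |
|---|---|---|---|---|---|---|---|---|
| 3.17 | 0.04221 | 0.6516 | 1.919 | 4.57 | 5.36 | 5.78 | 5.29 | 6.01 |
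| 3.24 | 0.05942 | 0.5481 | 2.701 | 3.49 | 4.19 | 4.56 | 4.13 | 4.76 |
| 3.36 | 0.08871 | 0.4465 | 4.033 | 2.46 | 3.09 | 3.42 | 3.04 | 3.59 |

**Table III.** Solutions of Eq. (13) for $\beta=1$. The last five columns give $XT_b$ in MeV, in the particle order of Table I.

For example, a real scalar with $N_*=3.17$ has $W=1.919$. This gives $X=7.02$ and $XT_b=4.57$ MeV.

### C. Consistency Checks

**Direct evaluation.** Take a real scalar with $m_\chi=4.5$ MeV. Using the lower bounds on $\sigma$ and $\Delta$ from Appendix A, the function in Eq. (9) equals $3.183$, $3.176$ and $3.177$ at $x=5$, $5.5$ and $6$. Its minimum lies just above $3.17$, as Table III requires.

**The scan of Ref. [6].** The last row of Table III corresponds approximately to the Planck analysis of [6]. Our limits must lie below the weakest ones in that scan, which are $2.8$, $3.4$, $3.7$, $3.4$ and $4.0$ MeV. They do, with ratios between $0.88$ and $0.92$.

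**The calculation of Ref. [7].** At the threshold $N_*=3.33$ used there, Eq. (14) gives $3.3$ MeV for a complex scalar and $3.8$ MeV for a Dirac fermion. The published values, $3.8$ and $4.1$ MeV, lie above these.
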